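\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{probl}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\R{{\mathcal R}}
\def\C{{\mathcal C}}
\def\Ii{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title[The moment problem for repulsive correlations]{The moment problem for repulsive correlations on probabilities, Radon measures and point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite dimensional moment problem, realizability, random measure, point process, complete positivity, Kirkwood superposition}

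\begin{document}

\begin{abstract}
We ask which pairs of measures are the first two moments of a non-negative random measure. We answer this for all repulsive data, that is, whenever the covariance is non-positive off the diagonal. Apart from an evident absolute continuity requirement, positive semi-definiteness of the covariance is necessary and sufficient. No smallness, decay or growth condition is needed. The same holds for mixtures in which like charges repel and unlike charges attract, and for no other pattern of signs. The proof solves a full moment problem: the Kirkwood superposition of a repulsive pair function is, at every density, the off-diagonal part of a moment sequence. We obtain exact criteria for random probabilities, for stationary random measures and, above an explicit density, for point processes with multiple points. In every dimension the unit step pair function is realized at its terminal density by a weighted sphere packing. For simple point processes we determine when a Kirkwood superposition with a repulsive core is realizable at some density. Contrary to a recent claim, it never is for the Lennard-Jones potential.
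\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a set of non-negative Radon measures on a space $X$. The moment problem on $K$, also called the realizability problem, is to decide whether given measures $m^{(n)}$ on $X^n$ are the moments $\EE\,\eta^{\otimes n}$ of a random element $\eta$ of $K$. When all the moments are prescribed, there is a satisfactory answer. Building on \cite{IKR14}, Infusino and Kuna \cite{IK20} showed that positive semi-definiteness conditions characterize the moment sequences on sub-probabilities and probabilities and, under a growth bound, on point configurations.

In applications usually only $m^{(1)}$ and $m^{(2)}$ are known, and this truncated problem is much harder. Three kinds of obstruction occur:
\begin{enumerate}[I.]
\item\label{typeI} the covariance has to be positive semi-definite;
\item\label{typeII} $\eta$ has to be non-negative;
\item\label{typeIII} for point configurations, $\eta$ has to be integer valued.
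\end{enumerate}
Type \ref{typeI} is easy to test. Type \ref{typeII} implies $m^{(2)}\geq0$, but in general it implies far more. For finite $X$ it makes $m^{(2)}$ a completely positive matrix, and recognizing such matrices is NP-hard \cite{DG14}. Accordingly, the known necessary and sufficient conditions \cite{KLS11,LM15} test the data against all quadratic polynomials which are non-negative on $K$, and they can rarely be checked.

In this article we treat \emph{repulsive} data, for which the masses of disjoint sets are non-positively correlated. In terms of the pair correlation function this means $g\leq1$. Our main result is that \emph{for repulsive data there is no hidden obstruction of type \ref{typeII}}. In the translation invariant case it reads as follows. If $0\leq g\leq1$ and $\rho>0$, then
\begin{equation}\label{statdata}
m^{(1)}=\rho\,dx,\qquad m^{(2)}=\big(\rho^2g(x-y)+\vartheta\rho\,\delta(x-y)\big)\,dx\,dy
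\end{equation}
are the moments of a non-negative random measure on $\RR^d$ if and only if
\begin{equation}\label{statcond}
\rho\int_{\RR^d}(1-g(x))\,dx\leq\vartheta .
\end{equation}
This is just the non-negativity of the structure factor at the origin. The case of equality, in which the random measure is hyperuniform, is included.

We prove this by completing the data to a full moment sequence. The oldest candidate for such a completion is the Kirkwood superposition
\begin{equation}\label{kirk}
\rho^n\prod_{1\leq i<j\leq n}g(x_i-x_j)\,dx_1\cdots dx_n .
\end{equation}
For $g\leq1$ it is known to be the sequence of correlation measures of a point process when $\rho\int(1-g)\leq1/e$, see \cite{AS91,KLS07}. We keep \eqref{kirk} off the diagonals and put the missing mass $\rho^n(1-\prod g)$ on the diagonals. To distribute this mass we let $n$ particles jump onto each other, for unit time, at rates given by the potential $-\ln g$. The probability that nobody jumps is $\prod g$, and the resulting measures are consistent in $n$. By de Finetti's theorem they are moments, whatever the density.

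The paper is organized as follows. Section \ref{sec1} fixes the notation and states the problem. The particle system is introduced in Subsection \ref{ssdyn}. In Subsection \ref{ssprob} we solve the problem for repulsive data on probabilities, where a single linear condition suffices (Theorem \ref{ThmProb}). Subsection \ref{ssrad} contains the main result for arbitrary Radon measures (Theorem \ref{ThmMain}). It also covers mixtures in which like charges repel and unlike charges attract. In Subsection \ref{sssign} we show that it extends to no other pattern of signs (Theorem \ref{ThmSign}).

Section \ref{sec3} deals with translation invariant data. In Subsection \ref{sslim} we show that the completed sequence has the growth $(cn^2)^n$, which lies within the Stieltjes type uniqueness class of \cite{Le73,IK20}. This gives in Subsection \ref{ssstat} a mixing solution with all the symmetries of $g$ (Theorem \ref{ThmStat}). A standard test case is the unit step function, conjectured to be realizable by a point process up to the packing fraction $2^{-d}$ \cite{CTS03,TS06}. We realize its moments at exactly this density, in every dimension, by a sphere packing with positive weights. In Subsection \ref{sspoint} we turn to point configurations. If multiple points are allowed, the obstructions of type \ref{typeIII} also disappear above an explicit density (Theorem \ref{ThmMult}). For simple configurations we do \emph{not} solve the truncated problem, and we make no claim on the step function with unit weights. There we settle instead when the full sequence \eqref{kirk} is realizable at some density, for pair functions with a repulsive core and a regular tail. This is the case exactly when $g\leq1$ or $g$ has a hard core (Theorem \ref{ThmKirk}). So in this class the local stability hypothesis of \cite{KLS07} is necessary, and the extension to all stable potentials stated in \cite{Fr25} cannot hold. Two technical proofs and a comparison with \cite{Fr25} are in the appendix.

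We finally mention related work and the ideas we borrow. Explicit realizations of prescribed pair correlations are known at small density \cite{AS91,KLS07}, for renewal and determinantal processes \cite{CL04}, and for particular lattice models \cite{CKLS06,CIK16}. We know of no earlier criterion covering all repulsive data, even for finite $X$. Our particle system is the inclusion process \cite{GRV10} without its random walk part. Its consistency is due to Carinci, Giardin\`a and Redig \cite{CGR21}; see \cite{FJRW21} for the continuum. Its large population limit is a diffusion of Wright--Fisher type, studied in \cite{GRV13}. Moving mass along an edge until one end is empty is the symmetrization of Motzkin and Straus \cite{MS65}. What is new here is the use of this dynamics to prescribe moments. For completely positive matrices the closest results are the diagonal dominance criterion of \cite{DJL94}, whose decomposition we adapt for the attractive part of a covariance, and the classification of zero patterns in \cite{KB93}.

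\section{Preliminaries}\label{sec1}

Throughout, $X$ is a locally compact second countable Hausdorff space, for example $\RR^d$, $\ZZ^d$ or a finite set. We write $\R(X)$ for the non-negative Radon measures on $X$ with the vague topology, and $\R_{prob}(X)$ for the probabilities. The integer valued elements of $\R(X)$ form the closed set $\ddot\Gamma(X)$ of multiple point configurations. Those without atoms of mass larger than one form the set $\Gamma(X)$ of simple point configurations. We put $\langle f,\eta\rangle:=\int f\,d\eta$. A \emph{test function} is a bounded Borel function with compact support, and $\C_c(X)$ is the space of continuous ones. The phrase \emph{off the diagonals} means on the set of points of $X^n$ with pairwise distinct coordinates.

The $n$-th \emph{moment} of a random measure $\eta$ is $\EE\,\eta^{\otimes n}$. For $\eta=\sum_i\delta_{x_i}\in\ddot\Gamma(X)$, the factorial power $\eta^{\odot n}$ is the sum of $\delta_{(x_{i_1},\ldots,x_{i_n})}$ over all $n$-tuples of distinct labels. The $n$-th \emph{correlation measure} of a point process is $\EE\,\eta^{\odot n}$. It agrees with the $n$-th moment off the diagonals.

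\begin{probl}[Moment problem on $K\subseteq\R(X)$]\ \\
Let $N\in\NN\cup\{\infty\}$, and for each integer $1\leq n\leq N$ let $m^{(n)}\in\R(X^n)$ be symmetric. Find a random element $\eta$ of $K$ with $\EE\,\eta^{\otimes n}=m^{(n)}$ for all these $n$.
\end{probl}

If $\eta$ exists, we say that the data are \emph{realized on $K$}. A \emph{pair} is a set of data with $N=2$. For a pair we always write
\[
\sigma:=m^{(1)},\qquad C(f):=\langle f\otimes f,m^{(2)}\rangle-\langle f,\sigma\rangle^2 .
\]

\begin{definition}\ \\
A pair is \emph{positive semi-definite} if $C(f)\geq0$ for all test functions $f$. It is \emph{repulsive} if $m^{(2)}\leq\sigma^{\otimes2}$ off the diagonal. It is \emph{regular} if for all test functions $f$
\begin{equation}\label{regular}
C(f)=\int\vartheta f^2\,d\sigma+\iint h(x,y)f(x)f(y)\,\sigma(dx)\sigma(dy),
\end{equation}
where $\vartheta:X\to\RR$ and $h:X^2\to[-1,\infty)$ are locally integrable, and $h$ is symmetric and vanishes on the diagonal.
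\end{definition}

Thus $1+h$ is the pair correlation function. The bound $h\geq-1$ only expresses that $m^{(2)}\geq0$.

\begin{remark}\label{RemReg}
For a repulsive pair, $m^{(2)}$ has a density with respect to $\sigma^{\otimes2}$ off the diagonal. So the pair is regular if and only if the diagonal part of $m^{(2)}$ is absolutely continuous with respect to $\sigma$. This is necessary for realizability, because $\sigma(A)=0$ forces $\eta(A)=0$ almost surely.
\end{remark}

We will use the method of moments in the following form.

\begin{lemma}\label{LemMom}\ \\
Let $\eta_1,\eta_2,\ldots$ be random measures whose $n$-th moments converge vaguely to $m^{(n)}$ for every $n$. Suppose that for each compact $\Lambda$ there is a constant $c_\Lambda$ with $m^{(n)}(\Lambda^n)\leq(c_\Lambda n^2)^n$ for all $n$. Then exactly one law on $\R(X)$ has the moments $m^{(n)}$, and the laws of the $\eta_j$ converge to it.
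\end{lemma}
\begin{proof}
The laws are tight, since the first moments are locally bounded. Polynomials in the variables $\langle f,\eta_j\rangle$, $f\in\C_c(X)$, are uniformly integrable, so every limit point has the moments $m^{(n)}$. For $f\geq0$ the numbers $a_n:=\langle f^{\otimes n},m^{(n)}\rangle$ satisfy $\sum_na_n^{-1/(2n)}=\infty$. By Carleman's criterion for the Stieltjes problem they determine the law of $\langle f,\eta\rangle$ on $[0,\infty)$. Hence the Laplace functional of $\eta$ is determined.
\end{proof}

\section{Realizability of repulsive moment functions}\label{sec2}

\subsection{A consistent particle system}\label{ssdyn}\ \\
Let $u:X^2\to[0,\infty)$ be symmetric and Borel. The \emph{inclusion process} with rates $u$ is the following Markov chain on $X^n$. For every ordered pair $(i,j)$ with $x_i\neq x_j$, particle $i$ jumps to the position $x_j$ at rate $u(x_i,x_j)/2$. The set of occupied sites never grows. So from each starting point the chain has finitely many states, and its transition probabilities are Borel functions of the starting point.

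\begin{definition}\label{DefP}\ \\
Let $q:X^2\to[0,1]$ be symmetric and Borel. The Markov kernel $P_n=P_n^q$ on $X^n$ consists of two stages.
\begin{enumerate}[(1)]
\item Run the inclusion process for unit time, with $u=-\ln q$ where $q>0$ and $u=0$ where $q=0$.
\item Then run the inclusion process with $u=\Ii_{\{q=0\}}$ until no jump is possible.
\end{enumerate}
\end{definition}

The second stage ends almost surely. Indeed, as long as a jump is possible, some finite sequence of jumps empties a site for ever. Note that $P_1$ is the identity and that $P_n$ commutes with permutations of the labels. For a symmetric function $F$ on $X^{n-1}$ we define
\[
AF(x_1,\ldots,x_n):=\sum_{k=1}^nF(x_1,\ldots,x_{k-1},x_{k+1},\ldots,x_n).
\]

\begin{lemma}\label{LemP}\ 
\begin{enumerate}[(a)]
\item For every measure $\nu$ on $X^n$ we have $\nu P_n=\prod_{i<j}q(x_i,x_j)\,\nu$ off the diagonals.
\item $P_2(f\otimes f)(x,y)=f(x)f(y)+\frac12(1-q(x,y))(f(x)-f(y))^2$.
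\item $P_nAF=AP_{n-1}F$ for $n\geq2$ and every symmetric $F$ on $X^{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the $n$ particles occupy $n$ sites, the first jump empties one of them. Hence the final positions are distinct exactly when the initial ones are distinct and no jump occurs. From distinct initial positions, the probability of no jump in either stage is $\prod_{i<j}q(x_i,x_j)$.

(b) Let $x\neq y$. With probability $q(x,y)$ nothing happens. Otherwise the final state is $(x,x)$ or $(y,y)$, with equal probabilities.

(c) This is the consistency property of \cite{CGR21}; we include the computation. Fix a finite set of sites, and regard symmetric functions as functions of the occupation numbers $\xi$. Then $AF(\xi)=\sum_z\xi_zF(\xi-\delta_z)$. The generator is the sum of $\frac12u(x,y)L_{xy}$ over unordered pairs of sites, where, with $a=\xi_x$ and $b=\xi_y$,
\[
L_{xy}F(a,b)=ab\,\big[F(a-1,b+1)+F(a+1,b-1)-2F(a,b)\big].
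\]
The terms of $A$ with $z\notin\{x,y\}$ clearly commute with $L_{xy}$. The remaining part is $A'F(a,b)=aF(a-1,b)+bF(a,b-1)$. Both $L_{xy}A'F$ and $A'L_{xy}F$ are equal to
\begin{multline*}
ab\,\big[(a-1)F(a-2,b+1)+(b-1)F(a+1,b-2)\\
+(b+1-2a)F(a-1,b)+(a+1-2b)F(a,b-1)\big].
\end{multline*}
So $A$ commutes with the semigroup. Take time one for the first stage, and let time tend to infinity for the second.
\end{proof}

\subsection{The moment problem on the set of probabilities $\R_{prob}(X)$}\label{ssprob}\ \\
By consistency, the kernels $P_n$ describe a single random transformation of measures.

\begin{prop}\label{PropQ}\ 
\begin{enumerate}[(a)]
\item There is a Markov kernel $Q^q$ on the finite measures on $X$ with the following property. If $\eta$ has law $Q^q(w,\cdot)$, then $\eta(X)=w(X)$ almost surely and $\EE\,\eta^{\otimes n}=w^{\otimes n}P_n^q$ for all $n$.
\item There is a Markov kernel $\ddot Q^q$ on the finite elements of $\ddot\Gamma(X)$ with the following property. If $\eta$ has law $\ddot Q^q(w,\cdot)$, then $\EE\,\eta^{\odot n}=w^{\odot n}P_n^q$ for all $n$.
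\end{enumerate}
\end{prop}
\begin{proof}
(a) By scaling we may assume that $w$ is a probability. The probabilities $\pi_n:=w^{\otimes n}P_n$ are symmetric. For bounded symmetric Borel $F$ on $X^{n-1}$, Lemma \ref{LemP}(c) gives
\[
\langle AF,\pi_n\rangle=\langle AP_{n-1}F,w^{\otimes n}\rangle=n\langle F,\pi_{n-1}\rangle .
\]
Hence $\pi_{n-1}$ is the marginal of $\pi_n$, and the $\pi_n$ define an infinite exchangeable sequence. By de Finetti's theorem they are the moments of a unique law $Q^q(w,\cdot)$ on $\R_{prob}(X)$. The moments depend measurably on $w$, and by the monotone class theorem so does the law.

(b) If $w$ has $N$ particles, move them with $P_N$. For $n\leq N$ and symmetric $F$ on $X^n$, the value of $A^{N-n}F$ at a configuration $\eta$ is $\frac{(N-n)!}{n!}\langle F,\eta^{\odot n}\rangle$. So the claim follows by iterating Lemma \ref{LemP}(c). For $n>N$ both sides vanish.
\end{proof}

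In (a) we have $\EE\,\eta=w$. In particular, any given Borel set which carries $w$ almost surely carries $\eta$. Moreover, by Lemma \ref{LemP}(b),
\begin{equation}\label{varQ}
\Var\langle f,\eta\rangle=\frac12\iint(1-q(x,y))(f(x)-f(y))^2\,w(dx)w(dy).
\end{equation}

\begin{theorem}\label{ThmProb}\ \\
A repulsive pair with $\sigma(X)=1$ is realized on $\R_{prob}(X)$ \underline{if and only if}
\begin{equation}\label{marg}
m^{(2)}(B\times X)=\sigma(B)\quad\text{for all Borel sets }B.
\end{equation}
In this case let $q$ be the density of $m^{(2)}$ with respect to $\sigma^{\otimes2}$ off the diagonal. Then the realization can be chosen so that, for every $n$, its $n$-th moment is $\prod_{i<j}q(x_i,x_j)\,\sigma^{\otimes n}$ off the diagonals.
\end{theorem}
\begin{proof}\ \\
\textbf{Sufficiency.} Choose $q$ symmetric with values in $[0,1]$, and let $\eta$ have law $Q^q(\sigma,\cdot)$. By Lemma \ref{LemP}(a) its moments have the stated form. Thus $\EE\,\eta^{\otimes2}$ and $m^{(2)}$ agree off the diagonal. Both have the marginal $\sigma$, so they also agree on the diagonal.

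\noindent\textbf{Necessity.} For a random probability, $\EE[\eta(B)\eta(X)]=\EE\,\eta(B)$.
\end{proof}

\begin{remark}
The formula for the higher moments has content already for finite $X$. Let $w$ be the counting measure and $\eta_i:=\eta(\{i\})$. Then $\EE\,\eta_i=1$ and $\EE\,\eta_i^2=s_i:=1+\sum_{j\neq i}(1-q_{ij})$. For activities $z_i\geq0$ we get
\[
\sum_{S\subseteq X}\ \prod_{i\in S}z_i\prod_{\{i,j\}\subseteq S}q_{ij}\;=\;\EE\prod_i(1+z_i\eta_i)\;\geq\;\prod_i(1+s_iz_i)^{1/s_i}.
\]
The inequality is Jensen's, applied first to the logarithm and then to the convex function $t\mapsto t^{-1}\ln(1+z_it)$ under the size-biased law of $\eta_i$. For $q\in\{0,1\}$ this is the bound of Lee and Seo \cite{LS26} for the multivariate independence polynomial, which extends \cite{SSSZ19}.
\end{remark}

\subsection{The moment problem on the set of Radon measures $\R(X)$}\label{ssrad}\ \\
In general the total mass is neither finite nor deterministic. Its role is taken by $\langle\phi,\eta\rangle$ for a suitable weight $\phi$, which the next lemma provides. For finite $X$ the lemma follows from the Perron--Frobenius theorem. In general it is a version of the existence of subinvariant functions for non-negative kernels, cf.\ \cite{Nu84}.

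\begin{lemma}\label{LemSuper}\ \\
Suppose that a regular pair satisfies
\begin{equation}\label{dom}
\iint|h(x,y)|f(x)f(y)\,\sigma(dx)\sigma(dy)\leq\int\vartheta f^2\,d\sigma\quad\text{for all test functions }f\geq0 .
\end{equation}
Then there is a Borel function $\phi:X\to(0,\infty)$ such that
\begin{equation}\label{super}
\int|h(x,y)|\phi(y)\,\sigma(dy)\leq\vartheta(x)\phi(x)\quad\text{for $\sigma$-almost all }x.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{App1}.
\end{proof}

We next show that the off-diagonal second moment of any random measure can be lowered at will, at an explicit cost on the diagonal.

\begin{lemma}\label{LemDepl}\ \\
Let $\eta_0$ be a random measure with locally finite second moment $M_0$. Let $q$ be as in Definition \ref{DefP} and let $\phi:X\to(0,\infty)$ be Borel. Suppose that
\begin{equation}\label{energy}
\mathcal E(f):=\frac12\iint(1-q(x,y))\,\phi(x)\phi(y)\left(\frac{f(x)}{\phi(x)}-\frac{f(y)}{\phi(y)}\right)^2M_0(dx,dy)
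\end{equation}
is finite for all $f\in\C_c(X)$. Then there is a random measure $\eta$ with $\EE\,\eta=\EE\,\eta_0$ and
\[
\Var\langle f,\eta\rangle=\Var\langle f,\eta_0\rangle+\mathcal E(f),\qquad f\in\C_c(X).
\]
\end{lemma}
\begin{proof}
Choose relatively compact Borel sets $\emptyset=K_0\subseteq K_1\subseteq\cdots$ with union $X$, such that $\phi$ and $1/\phi$ are bounded on each of them. Let $q_j:=q$ on $K_j^2\setminus K_{j-1}^2$ and $q_j:=1$ elsewhere. Given $\eta_0,\ldots,\eta_{j-1}$, let $\zeta_j$ have law $Q^{q_j}(\phi\Ii_{K_j}\eta_{j-1},\cdot)$ and put
\[
\eta_j:=\phi^{-1}\zeta_j+\Ii_{X\setminus K_j}\,\eta_{j-1}.
\]
Then $\langle f,\eta_j\rangle$ is a martingale for every test function $f$.

Let $M_j$ be the second moment of $\eta_j$. Off the diagonal we have $M_j=q_jM_{j-1}$. On $K_j^2$ this is Lemma \ref{LemP}(a). Elsewhere it follows from the martingale property, because at least one of the two factors is unchanged. In particular $M_{j-1}=M_0$ on the off-diagonal part of $K_j^2\setminus K_{j-1}^2$. By \eqref{varQ}, the quantity $\EE\langle f,\eta_j-\eta_{j-1}\rangle^2$ is therefore the integral in \eqref{energy} restricted to $K_j^2\setminus K_{j-1}^2$. These quantities sum to $\mathcal E(f)$.

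So for $f\in\C_c(X)$ the martingale converges almost surely and in $L^2$. Using a countable family of such $f$ which determines vague convergence, we see that $\eta_j$ converges almost surely to a random Radon measure $\eta$. The convergence in $L^2$ gives the mean and the variance of $\langle f,\eta\rangle$.
\end{proof}

\begin{prop}\label{PropDom}\ \\
Every regular pair which satisfies \eqref{dom} is realized on $\R(X)$.
\end{prop}
\begin{proof}
Take $\phi$ from Lemma \ref{LemSuper} and split $h=h_+-h_-$ into its positive and negative parts. Put
\[
b_\pm(x):=\frac1{\phi(x)}\int h_\pm(x,y)\phi(y)\,\sigma(dy),\qquad b_0:=\vartheta-b_+-b_- .
\]
By \eqref{super} these three functions lie between $0$ and $\vartheta$ almost everywhere. Let $\tau(x,y):=1+2\vartheta(x)\phi(x)+2\vartheta(y)\phi(y)$. We first build a random measure $\eta_0$ as the sum of three independent parts.

The first part comes from a Poisson process on $X^2$ with the $\sigma$-finite intensity
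\[
\frac{h_+(x,y)\phi(x)\phi(y)}{2\tau(x,y)^2}\,\sigma(dx)\sigma(dy).
\]
Each point $(x,y)$ contributes the measure $\tau(x,y)\big(\delta_x/\phi(x)+\delta_y/\phi(y)\big)$. By Campbell's formula and \eqref{super}, the mean of this part has the $\sigma$-density
\[
\int\frac{h_+(x,y)\phi(y)}{\tau(x,y)}\,\sigma(dy)\leq\frac{\vartheta(x)\phi(x)}{1+2\vartheta(x)\phi(x)}\leq\frac12 .
\]
Its variance at $f$ is $\int b_+f^2\,d\sigma+\langle f\otimes f,h_+\sigma^{\otimes2}\rangle$.

The second part comes from a Poisson process on $\{b_0>0\}$ with intensity $\sigma/(4b_0)$. Each point $x$ contributes $2b_0(x)\delta_x$. The mean is at most $\sigma/2$, and the variance at $f$ is $\int b_0f^2\,d\sigma$.

The third part is the deterministic non-negative measure which makes the total mean equal to $\sigma$.

Off the diagonal, the second moment of $\eta_0$ is $(1+h_+)\sigma^{\otimes2}$. Apply Lemma \ref{LemDepl} with $q:=1-h_-$, which takes values in $[0,1]$ because $h\geq-1$. Since $h_-h_+=0$, we find
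\[
\mathcal E(f)=\int b_-f^2\,d\sigma-\langle f\otimes f,h_-\sigma^{\otimes2}\rangle<\infty .
\]
The three variances add up to \eqref{regular}.
\end{proof}

\begin{theorem}\label{ThmMain}\ 
\begin{enumerate}[(a)]
\item A repulsive pair is realized on $\R(X)$ \underline{if and only if} it is regular and positive semi-definite.
\item Consider a regular pair for which there is a Borel function $s:X\to\{-1,1\}$ with $s(x)s(y)h(x,y)\leq0$ almost everywhere. It is realized on $\R(X)$ \underline{if and only if} it is positive semi-definite.
\end{enumerate}
\end{theorem}
\begin{proof}\ \\
\textbf{Sufficiency.} Part (a) is the case $s\equiv1$ of (b). In (b) we have $s(x)s(y)h(x,y)=-|h(x,y)|$. So the inequality $C(sf)\geq0$ is exactly \eqref{dom}, and Proposition \ref{PropDom} applies.

\noindent\textbf{Necessity.} Variances are non-negative, and regularity in (a) follows from Remark \ref{RemReg}.
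\end{proof}

For finite $X$ we obtain a class of completely positive matrices.

\begin{corollary}\ \\
Let $m\in(0,\infty)^n$, and let $C$ be a positive semi-definite matrix with $-m_im_j\leq C_{ij}\leq0$ for $i\neq j$. Then some non-negative random vector has mean $m$ and covariance $C$. In particular $mm^T+C$ is completely positive.
\end{corollary}

\subsection{The moment problem for other patterns of signs}\label{sssign}\ \\
Let $S$ be a finite set of species and $X=\RR^d\times S$. A \emph{pattern} is a symmetric matrix $(\varepsilon_{ab})_{a,b\in S}$ with entries in $\{-1,0,1\}$. A regular pair \emph{follows} the pattern if $h=\varepsilon_{ab}|h|$ between points of species $a$ and $b$, for all $a,b$.

\begin{theorem}\label{ThmSign}\ \\
Every positive semi-definite regular pair following a given pattern is realized on $\R(X)$ \underline{if and only if} there are charges $s_a\in\{-1,1\}$ with $s_as_b\varepsilon_{ab}\leq0$ for all $a,b\in S$.
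\end{theorem}
\begin{proof}\ \\
\textbf{Sufficiency.} This is Theorem \ref{ThmMain}(b).

\noindent\textbf{Necessity.} Consider walks in $S$ along steps $a\to b$ with $\varepsilon_{ab}\neq0$, where $a=b$ is allowed. If every closed walk has an even number of positive steps, we obtain charges by changing sign at each positive step, as in \cite{Ha53}. So suppose that a closed walk $a_1,\ldots,a_n,a_1$ has an odd number of positive steps. Traversing one positive step five times instead of once, we may assume that $n\geq5$ and that the four steps from $a_1$ to $a_5$ are positive. Let $\varepsilon_j$ be the sign of the step $a_j\to a_{j+1}$, with indices modulo $n$.

Define a symmetric $n\times n$ matrix by $C_{jj}:=2\cos(\pi/n)$ and $C_{j,j+1}:=\varepsilon_j$, with zero entries for non-neighbours. Put $t_1:=1$ and $t_{j+1}:=-\varepsilon_jt_j$, so that $t_{j+n}=-t_j$. For odd $l$ the vector $(t_je^{\mathrm i\pi lj/n})_j$ is $n$-periodic, and it is an eigenvector of $C$ with eigenvalue $2\cos(\pi/n)-2\cos(\pi l/n)\geq0$. These vectors span $\mathbb C^n$. Hence $C$ is positive semi-definite, and its kernel contains
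\begin{equation}\label{kernel}
\big(t_j\sin(\pi(j-k)/n)\big)_j\qquad\text{for every }k.
\end{equation}

Let $0<\delta\leq1$. Put $m_2=m_3=m_4:=\delta$ and $m_j:=1$ otherwise. Choose disjoint cubes $\Lambda_j\subset\RR^d\times\{a_j\}$, and let $\sigma$ spread the mass $m_j$ uniformly over $\Lambda_j$. Let $\vartheta:=C_{jj}/m_j$ on $\Lambda_j$. Let $h:=C_{jk}/(m_jm_k)$ on $\Lambda_j\times\Lambda_k$ for $j\neq k$, and $h:=0$ elsewhere. No negative step touches the indices $2,3,4$, so $h\geq-1$. This defines a regular pair which follows the pattern. It is positive semi-definite, because $C(f)\geq\sum_{j,k}C_{jk}\bar f_j\bar f_k$, where $\bar f_j$ is the average of $f$ over $\Lambda_j$.

Suppose that $\eta$ realizes this pair. The masses $w_j:=\eta(\Lambda_j)\geq0$ have mean $m$ and covariance $C$. So $w-m$ is almost surely orthogonal to the vectors \eqref{kernel}. Taking $k=2$ and $k=4$, we obtain
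\[
\sin(\pi/n)\,w_3\leq Z+\min(w_2,w_4)\leq Z+\sqrt{w_2w_4},\qquad Z:=n+\sum_{j\notin\{2,3,4\}}w_j .
\]
Here $\EE[w_3Z]\leq2n\delta$ and $\EE[w_2w_4]=\delta^2$. Multiply by $w_3$ and take expectations. With $V:=\EE\,w_3^2$, the Cauchy--Schwarz inequality gives
\[
\sin(\pi/n)\,V\leq2n\delta+\delta\sqrt V .
\]
Since $V=2\cos(\pi/n)+\delta^2\in[1,3]$, this is false for small $\delta$.
\end{proof}

\section{Realizability of translation invariant correlation functions}\label{sec3}

From now on $X=\RR^d$. We write $\lambda$ for the Lebesgue measure and $B_R$ for the ball of radius $R$ about the origin.

\subsection{The particle system in infinite volume}\label{sslim}\ \\
Let $q:\RR^d\to[0,1]$ be even and Borel with $\int(1-q)\,d\lambda<\infty$. We use the kernels $P_n$ associated with $q(x-y)$. A \emph{rooted forest} on $\{1,\ldots,n\}$ is a forest with this vertex set and one marked vertex in each component. There are $(n+1)^{n-1}$ of them.

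\begin{lemma}\label{LemForest}\ \\
Start the particles at distinct points $x=(x_1,\ldots,x_n)$, and put $p_{ij}:=2(1-q(x_i-x_j))$. The probability that a jump between the sites $x_i$ and $x_j$ ever occurs is at most $n^2p_{ij}$. Moreover, for every Borel set $\Lambda$,
\begin{equation}\label{forest}
P_n(x,\Lambda^n)\leq(en)^n\sum_F\ \prod_{i\text{ root of }F}\Ii_\Lambda(x_i)\prod_{\{i,j\}\in F}p_{ij},
\end{equation}
where $F$ runs over the rooted forests on $\{1,\ldots,n\}$.
\end{lemma}
\begin{proof}
See Appendix \ref{App1}.
\end{proof}

Integrating from the leaves to the roots, we see that each product in \eqref{forest} has integral at most $\big(\lambda(\Lambda)+2\int(1-q)\,d\lambda\big)^n$. Hence, for compact $\Lambda$,
\begin{equation}\label{growth}
(\lambda^{\otimes n}P_n)(\Lambda^n)\leq(c_\Lambda n^2)^n .
\end{equation}

\begin{prop}\label{PropLim}\ \\
Let $\rho>0$.
\begin{enumerate}[(a)]
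\item Exactly one law on $\R(\RR^d)$ has the moments $\rho^n\lambda^{\otimes n}P_n$, $n\in\NN$. It is stationary, mixing, and invariant under all orthogonal maps which preserve $q$.
\item Let $\eta_0$ be a stationary point process with correlation measures $\rho_0^{(n)}\leq\rho^n\lambda^{\otimes n}$. Exactly one law on $\ddot\Gamma(\RR^d)$ has the correlation measures $\rho_0^{(n)}P_n$, $n\in\NN$, and it is stationary.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $\eta_R$ have law $Q^q(\rho\Ii_{B_R}\lambda,\cdot)$. As $R\to\infty$, its moments increase to $\rho^n\lambda^{\otimes n}P_n$. Existence and uniqueness of the law follow from \eqref{growth} and Lemma \ref{LemMom}. The moments have the stated symmetries, so by uniqueness the law has them too.

To prove mixing, let $\eta$ have this law. Let $f,f'\in\C_c(\RR^d)$ be non-negative and supported in a ball $\Lambda$, and put $f'_z:=f'(\cdot-z)$. For $n,k\geq1$,
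\begin{equation}\label{mixed}
\EE\big[\langle f,\eta\rangle^n\langle f'_z,\eta\rangle^k\big]=\rho^{n+k}\int P_{n+k}\big(f^{\otimes n}\otimes (f'_z)^{\otimes k}\big)\,d\lambda^{\otimes(n+k)} .
\end{equation}
First restrict all starting points to $B_R\cup(B_R+z)$. The error tends to zero as $R\to\infty$, uniformly in $z$. Indeed, in the bound \eqref{forest} for the set $\Lambda\cup(\Lambda+z)$, a starting point outside both balls forces a long edge in $F$.

Next fix $R$, take $z$ large, and replace $q$ by $1$ between the two balls. The old and the new dynamics can be coupled so that they agree unless a jump between the balls occurs. By Lemma \ref{LemForest} the error is at most a constant times
\[
\int_{B_R}\int_{B_R+z}(1-q(x-y))\,dy\,dx ,
\]
which tends to zero as $|z|\to\infty$. In the new dynamics the particles in the two balls move independently and stay in their balls. So the integral factorizes into $\EE\langle f,\eta_R\rangle^n\,\EE\langle f',\eta_R\rangle^k$.

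Therefore \eqref{mixed} tends to $\EE\langle f,\eta\rangle^n\,\EE\langle f',\eta\rangle^k$. Thus the moments of $\langle f+f'_z,\eta\rangle$ converge to those of a sum of independent copies of $\langle f,\eta\rangle$ and $\langle f',\eta\rangle$. By \eqref{growth} the law of this sum is determined on $[0,\infty)$ by its moments. Hence
\[
\EE\,e^{-\langle f+f'_z,\eta\rangle}\to\EE\,e^{-\langle f,\eta\rangle}\;\EE\,e^{-\langle f',\eta\rangle}.
\]
These exponentials span a dense subspace of $L^2$ of the law, so $\eta$ is mixing.

(b) Apply $\ddot Q^q$ to $\Ii_{B_R}\eta_0$. As $R\to\infty$, the correlation measures increase to $\rho_0^{(n)}P_n\leq\rho^n\lambda^{\otimes n}P_n$. The $n$-th moment of a point process is a sum of images of its correlation measures, with one term for each partition of $\{1,\ldots,n\}$. There are at most $\binom nkk^{n-k}$ partitions into $k$ blocks. So by \eqref{growth} the moments increase to limits whose mass on $\Lambda^n$ is at most
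\[
\sum_{k=1}^n\binom nkk^{n-k}(\rho c_\Lambda k^2)^k\leq\big((1+\rho c_\Lambda)n^2\big)^n .
\]
Lemma \ref{LemMom} applies, and the limit law is carried by the closed set $\ddot\Gamma(\RR^d)$. Stationarity again follows from uniqueness.
\end{proof}

\subsection{The moment problem for stationary Radon measures}\label{ssstat}

\begin{theorem}\label{ThmStat}\ \\
Let $g:\RR^d\to[0,1]$ be even and Borel, $\rho>0$ and $\vartheta\geq0$. The pair \eqref{statdata} is realized on $\R(\RR^d)$ \underline{if and only if} \eqref{statcond} holds. In this case there is a realization which is stationary, mixing and invariant under all orthogonal maps preserving $g$. It has locally finite moments of all orders, and off the diagonals they are given by \eqref{kirk}.
\end{theorem}
\begin{proof}
Put $v:=\int(1-g)\,d\lambda\in[0,\infty]$.

\noindent\textbf{Sufficiency.} Let $\eta$ be given by Proposition \ref{PropLim}(a) with $q=g$. By Lemma \ref{LemP}(a) its moments equal \eqref{kirk} off the diagonals. By Lemma \ref{LemP}(b) the diagonal part of its second moment is $\rho^2v\,\delta(x-y)\,dx\,dy$. This settles the case $\vartheta=\rho v$.

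If $\kappa:=\vartheta-\rho v>0$, take $\kappa\Pi$, where given $\eta$ the process $\Pi$ is Poisson with intensity $\eta/\kappa$. This adds $\kappa\rho\,\delta(x-y)\,dx\,dy$ to the second moment and changes no moment off the diagonals. The Laplace functional of $\kappa\Pi$ at $f$ is that of $\eta$ at $(1-e^{-\kappa f})/\kappa$. So the symmetries and the mixing property are preserved.

\noindent\textbf{Necessity.} As $R\to\infty$, the non-negative number $C(\Ii_{B_R})/\lambda(B_R)$ tends to $\rho(\vartheta-\rho v)$.
\end{proof}

A simple point process has $\vartheta=1$. So if a repulsive $(\rho,g)$ passes the structure factor test, no quadratic polynomial which is non-negative on all Radon measures can show that it is not the pair correlation of a point process.

\begin{example}[The unit step function]
Let $g=\Ii_{\{|x|\geq1\}}$, $\vartheta=1$ and $\rho=1/\lambda(B_1)$. Then \eqref{statdata} are the moments which a packing of spheres of unit diameter would have, if its packing fraction were $2^{-d}$ and its pair correlation function were $g$. In every dimension, Theorem \ref{ThmStat} realizes them by an isotropic mixing random measure $\eta$. Almost surely $\eta^{\otimes2}$ vanishes on $\{0<|x-y|<1\}$, so distinct points of the support of $\eta$ are at distance at least one. Hence
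\[
\eta=\sum_iw_i\delta_{x_i},\qquad w_i>0,\quad|x_i-x_j|\geq1\text{ for }i\neq j .
\]
The variance of $\eta(B_R)$ is $\rho^2\int_{B_R}\int_{\RR^d\setminus B_R}(1-g(x-y))\,dy\,dx=O(R^{d-1})$.
\end{example}

\subsection{The moment problem on the sets of point configurations}\label{sspoint}\ \\
Integrality can be a real obstruction for repulsive data. For instance, take $\sigma=\frac32\lambda$ on $[0,1]$, $h=-\frac23$ off the diagonal and $\vartheta=1$. This pair is positive semi-definite, but it forces the total mass to be $\frac32$.

\subsubsection{Multiple point configurations}\ \\
Here the natural data are the correlation measures
\begin{equation}\label{multdata}
\rho^{(1)}=\rho\,dx,\qquad\rho^{(2)}=\big(\rho^2g(x-y)+\beta\rho\,\delta(x-y)\big)\,dx\,dy .
\end{equation}
The number $\beta\geq0$ is the mean number of other particles at the position of a typical particle. These data correspond to \eqref{statdata} with $\vartheta=1+\beta$.

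\begin{theorem}\label{ThmMult}\ \\
Let $g:\RR^d\to[0,1]$ be even and Borel, and put $v:=\int(1-g)\,d\lambda$.
\begin{enumerate}[(a)]
\item For every $\rho>0$ and every $\beta\geq\rho v$, the data \eqref{multdata} are realized by a stationary law on $\ddot\Gamma(\RR^d)$ whose correlation measures of all orders equal \eqref{kirk} off the diagonals.
\item Suppose that $g\leq1-1/N$ on $(-\ell,\ell)^d$ for some $N\in\NN$ and $\ell>0$, and let $\rho\geq N\ell^{-d}$. Then \eqref{multdata} is realized on $\ddot\Gamma(\RR^d)$ \underline{if and only if} $\rho v\leq1+\beta$. The realization can be chosen stationary.
\end{enumerate}
\end{theorem}
\begin{proof}
We can always increase $\beta$ by any $\kappa>0$. To do so, replace each particle independently by a random number of particles at the same position, with a bounded law of mean one and variance $\kappa$. This changes no correlation measure off the diagonals. So it is enough to realize the smallest admissible $\beta$.

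(a) Apply Proposition \ref{PropLim}(b) with $q=g$ to the Poisson process of density $\rho$. Lemma \ref{LemP} gives \eqref{kirk} and $\beta=\rho v$.

(b) Necessity follows from Theorem \ref{ThmStat}. For sufficiency let $a:=(N/\rho)^{1/d}\leq\ell$. Take a uniformly shifted grid of cubes of side $a$, and put $N$ independent uniform points in each cube. This stationary process satisfies $\rho_0^{(n)}\leq\rho^n\lambda^{\otimes n}$. It has density $\rho$ and pair correlation function
\[
g_0(x)=1-\frac1N\prod_{k=1}^d\Big(1-\frac{|x_k|}a\Big)_+ ,\qquad\text{so that}\quad\rho\int(1-g_0)\,d\lambda=1 .
\]
By assumption $g\leq g_0$. Put $q:=g/g_0$, with $0/0:=1$. Then $g\leq q\leq1$, so Proposition \ref{PropLim}(b) applies. By Lemma \ref{LemP}, the new process has the correlation measures \eqref{multdata} with $\beta=\rho\int(g_0-g)\,d\lambda=\rho v-1$.
\end{proof}

\subsubsection{Simple point configurations}\ \\
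We now ask when \eqref{kirk} is a sequence of correlation measures with nothing added on the diagonals. A point process with these correlation measures is automatically simple. We allow $g$ to exceed one.

The known sufficient condition is \cite[Theorem 3.1]{KLS07}. Suppose that $g-1$ is integrable and that $g$ is \emph{locally stable}. This means that for some $b\geq1$ we have $\prod_{i=1}^ng(x_0-x_i)\leq b$ whenever $\prod_{0\leq i<j\leq n}g(x_i-x_j)>0$. Then \eqref{kirk} is realized whenever $eb\rho\int|g-1|\,d\lambda\leq1$. Local stability holds if $g\leq1$. By \cite[Remark 3.3]{KLS07} it also holds if $g$ vanishes near the origin and
\begin{equation}\label{tail}
|g(x)-1|\leq\psi(|x|)\quad\text{for a decreasing $\psi$ with }\int_0^\infty t^{d-1}\psi(t)\,dt<\infty .
\end{equation}
For a repulsive core, these two cases turn out to be the only ones.

\begin{theorem}\label{ThmKirk}\ \\
Let $g:\RR^d\to[0,\infty)$ be even, bounded and Borel, and let it satisfy \eqref{tail}. Suppose that $g\leq1-c$ on $B_r$ for some $c,r>0$. Then \eqref{kirk} is the sequence of correlation measures of a point process for some $\rho>0$ \underline{if and only if} one of the following holds:
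\begin{enumerate}[(i)]
\item $g\leq1$ almost everywhere;
\item $g=0$ almost everywhere on a neighbourhood of the origin.
\end{enumerate}
The necessity holds without \eqref{tail}.
\end{theorem}
\begin{proof}\ \\
\textbf{Sufficiency.} Change $g$ on a null set and apply the result just quoted.

\noindent\textbf{Necessity.} Suppose that $\eta$ has the correlation measures \eqref{kirk} and that both (i) and (ii) fail. For a ball $U\subseteq B_r$ about the origin, let
\[
F_n(x_1,\ldots,x_n):=\prod_{i}\Ii_U(x_i)\prod_{i<j}g(x_i-x_j).
\]
We first show by induction that $\int F_n>0$ for all $n$. This is clear for $n=1$. Put $G(x_1,\ldots,x_n):=\Ii_U(x_n)\prod_{i<n}g(x_i-x_n)$. Substituting $x_{n+1}=x_n+a$, we get
\[
\int F_{n+1}=\int g(a)J(a)\,da,\qquad J(a):=\int F_n(x)\,G(x_1,\ldots,x_{n-1},x_n+a)\,dx .
\]
The function $J$ is continuous, since translations are continuous in $L^1$. Also $J(0)>0$, since $G>0$ wherever $F_n>0$. As (ii) fails, it follows that $\int F_{n+1}>0$.

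As (i) fails, there are $\delta>0$ and a Borel set $D$ of positive measure and diameter less than $r$ on which $g\geq1+\delta$. This set is disjoint from $U$. Let $\Phi:=\langle\Ii_U^{\otimes n},\eta^{\odot n}\rangle\geq0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\big(\EE[\Phi\,\eta(D)]\big)^2\leq\EE[\Phi]\;\EE[\Phi\,\eta(D)^2].
\end{equation}
This is an instance of the shifted positivity conditions of \cite{IK20}. Put
\[
H(x):=\rho\int_D\prod_{i=1}^ng(y-x_i)\,dy,
\]
and let a bar denote the average over $x\in U^n$ with weight $F_n$. By \eqref{kirk}, and because $g\leq1-c$ on $D-D$,
\[
\frac{\EE[\Phi\,\eta(D)]}{\EE[\Phi]}=\overline H,\qquad\frac{\EE[\Phi\,\eta(D)(\eta(D)-1)]}{\EE[\Phi]}\leq(1-c)\,\overline{H^2}.
\]
So \eqref{CS} yields $(\overline H)^2\leq\overline H+(1-c)\overline{H^2}$.

Now keep $n$ fixed and shrink $U$ to the origin. Since $g$ is bounded and translations are continuous in $L^1_{loc}$, the function $H$ converges uniformly on $U^n$ to the constant $H_n:=\rho\int_Dg^n\,d\lambda$. Hence $H_n^2\leq H_n+(1-c)H_n^2$, that is, $H_n\leq1/c$. This holds for every $n$ and contradicts $H_n\geq\rho\lambda(D)(1+\delta)^n$.
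\end{proof}

\section{Appendix}

\subsection{Proofs of the technical lemmas}\label{App1}

\begin{proof}[Proof of Lemma \ref{LemSuper}]
Taking indicator functions in \eqref{dom} shows that $\vartheta\geq0$ almost everywhere. Next take $f=k\Ii_E+\Ii_K$, with $E\subseteq\{\vartheta=0\}$ relatively compact and $K$ compact, and let $k\to\infty$. This shows that $h=0$ almost everywhere on $\{\vartheta=0\}\times X$. We put $\phi:=1$ on $\{\vartheta=0\}$ and discard this set.

Let $\mu:=\vartheta\sigma$ and
\[
t(x,y):=\frac{|h(x,y)|}{\vartheta(x)\vartheta(y)},\qquad Tf(x):=\int t(x,y)f(y)\,\mu(dy).
\]
The kernel $t$ is symmetric and non-negative, so \eqref{dom} says that $T$ is a self-adjoint contraction of $L^2(\mu)$. We need a function $0<\phi<\infty$ with $T\phi\leq\phi$ almost everywhere.

Call a Borel set $Y$ \emph{invariant} if $t=0$ almost everywhere on $Y\times(X\setminus Y)$. Call it \emph{good} if it is invariant and such a $\phi$ exists on $Y$. The invariant sets form a $\sigma$-algebra, and invariant subsets of good sets are good. Hence countable unions of good sets are good, and there is a good set which is maximal up to null sets. Passing to its complement, it suffices to find a good set of positive measure whenever $\mu\neq0$. If $t=0$ almost everywhere, take $\phi=1$.

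Otherwise choose a set $K$ of finite measure such that $t_0:=\min(t,1)\Ii_{K\times K}$ is not almost everywhere zero. Let $T_0$ be the operator with kernel $t_0$. Choose $\delta>0$ such that $E:=\{T_01\geq\delta\}$ has positive measure, and put $E':=\{T_0\Ii_E>0\}$. Both sets are contained in $K$. For $0<s<1$ let
\[
\phi_s:=c_s\sum_{n\geq0}s^nT^n\Ii_E\in L^2(\mu),\qquad\text{with $c_s$ chosen so that }\int_E\phi_s\,d\mu=1 .
\]
Then $sT\phi_s\leq\phi_s$. The function $\psi_s:=T_0(\Ii_E\phi_s)$ vanishes outside $E'$ and satisfies $\psi_s\leq1$ and $s\psi_s\leq\phi_s$. Moreover $\int\psi_s\,d\mu=\int_E\phi_s\,T_01\,d\mu\geq\delta$. Therefore
\begin{equation}\label{lower}
\int_{E'}\min(\phi_s,1)\,d\mu\geq s\delta .
\end{equation}

We now use \cite[Lemma A1.1]{DS94}: for any sequence of non-negative measurable functions $f_k$, there are convex combinations of $f_k,f_{k+1},\ldots$ which converge almost everywhere, as $k\to\infty$, to a function with values in $[0,\infty]$. Apply this to $f_k=\phi_{s_k}$ with $s_k\uparrow1$, and call the limit $\phi$. Fatou's lemma gives $T\phi\leq\phi$ and $\int_E\phi\,d\mu\leq1$. By concavity and bounded convergence, \eqref{lower} gives $\int_{E'}\min(\phi,1)\,d\mu\geq\delta$. Also
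\[
\int\phi\,T\Ii_E\,d\mu=\int_ET\phi\,d\mu\leq1,
\]
so $\phi<\infty$ almost everywhere on $E'$. Hence $Y:=\{0<\phi<\infty\}$ has positive measure. Finally, $T\phi\leq\phi$ forces $t=0$ almost everywhere on $\{\phi=0\}\times\{\phi>0\}$ and on $\{\phi<\infty\}\times\{\phi=\infty\}$. As $t$ is symmetric, $Y$ is invariant and therefore good.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemForest}]
Say that the edge $\{i,j\}$ is \emph{used} if some particle jumps between the sites $x_i$ and $x_j$. Call it \emph{weak} if $q(x_i-x_j)\geq1/e$. An edge which is not weak has $p_{ij}\geq1$. A weak edge can only be used in the first stage, and $u_{ij}:=-\ln q(x_i-x_j)$ satisfies $u_{ij}\leq p_{ij}$. When the occupation numbers are $\xi$, jumps across it occur at rate $u_{ij}\xi_i\xi_j$.

Let $W$ be a set of $k$ weak edges. We claim that, from any state, the probability that all edges of $W$ are used within time $t$ of the first stage is at most
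\begin{equation}\label{weakedges}
\frac{(n^2t)^k}{k!}\prod_{\{i,j\}\in W}u_{ij}.
\end{equation}
This is trivial for $k=0$. For $k\geq1$, condition on the first time $s$ at which an edge of $W$ is used, and on that edge. Apply the induction hypothesis to the remaining $k-1$ edges. Since $\sum_{\{i,j\}}\xi_i\xi_j\leq n^2$, the probability is at most
\[
\prod_{\{i,j\}\in W}u_{ij}\int_0^tn^2\,\frac{(n^2(t-s))^{k-1}}{(k-1)!}\,ds,
\]
which is \eqref{weakedges}. The case $k=1$ proves the first assertion of the lemma.

Each particle stays in its component of the graph of used edges. So if all particles end in $\Lambda$, every component contains a site in $\Lambda$. Then the used edges contain a rooted forest $F$ whose roots lie in $\Lambda$. For a fixed $F$, apply \eqref{weakedges} with $t=1$ to its weak edges. There are $k\leq n$ of them, so $n^{2k}/k!\leq n^ke^n\leq(en)^n$. Hence all edges of $F$ are used with probability at most $(en)^n\prod_{\{i,j\}\in F}p_{ij}$. Summing over $F$ gives \eqref{forest}.
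\end{proof}

\subsection{Comparison with \cite{Fr25}}\ \\
Theorem 3.1 of the arXiv version of \cite{Fr25} states that \eqref{kirk} is realized by a point process at small density whenever $g=e^{-u}$ for a stable and regular pair potential $u$. The Lennard-Jones potential $u(x)=|x|^{-12}-|x|^{-6}$ on $\RR^3$ is stable and regular. Its Boltzmann factor is bounded, tends to zero at the origin, is positive for $x\neq0$ and exceeds one for $|x|>1$. By Theorem \ref{ThmKirk}, its Kirkwood superposition is not realized at any density.

The discrepancy appears to arise as follows. The proof in \cite{Fr25} adds a small hard core to $u$, invokes the positivity known for locally stable potentials, and lets the core shrink. It uses this positivity on a range of densities computed from the stability constant of $u$. However, the range provided by \cite{KLS07} depends on the \emph{local} stability constant of the modified potential, and this constant diverges as the core shrinks. The results for locally stable potentials are not affected by Theorem \ref{ThmKirk}.

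\begin{thebibliography}{99}

\bibitem{AS91} R.~V. Ambartzumian and H.~S. Sukiasian, Inclusion-exclusion and point processes, \emph{Acta Appl. Math.} 22 (1991), 15--31.

\bibitem{CIK16} E.~Caglioti, M.~Infusino and T.~Kuna, Translation invariant realizability problem on the $d$-dimensional lattice: an explicit construction, \emph{Electron. Commun. Probab.} 21 (2016), no.~45.

\bibitem{CKLS06} E.~Caglioti, T.~Kuna, J.~L. Lebowitz and E.~R. Speer, Point processes with specified low order correlations, \emph{Markov Process. Related Fields} 12 (2006), 257--272.

\bibitem{CGR21} G.~Carinci, C.~Giardin\`a and F.~Redig, Consistent particle systems and duality, \emph{Electron. J. Probab.} 26 (2021); arXiv:1907.10583.

\bibitem{CL04} O.~Costin and J.~L. Lebowitz, On the construction of particle distributions with specified single and pair densities, \emph{J. Phys. Chem. B} 108 (2004), 19614--19618.

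\bibitem{CTS03} J.~Crawford, S.~Torquato and F.~H. Stillinger, Aspects of correlation function realizability, \emph{J. Chem. Phys.} 119 (2003), 7065--7074.

\bibitem{DS94} F.~Delbaen and W.~Schachermayer, A general version of the fundamental theorem of asset pricing, \emph{Math. Ann.} 300 (1994), 463--520.

\bibitem{DG14} P.~J.~C. Dickinson and L.~Gijben, On the computational complexity of membership problems for the completely positive cone and its dual, \emph{Comput. Optim. Appl.} 57 (2014), 403--415.

\bibitem{DJL94} J.~H. Drew, C.~R. Johnson and R.~Loewy, Completely positive matrices associated with $M$-matrices, \emph{Linear Multilinear Algebra} 37 (1994), 303--310.

\bibitem{FJRW21} S.~Floreani, S.~Jansen, F.~Redig and S.~Wagner, Intertwining and duality for consistent Markov processes, arXiv:2112.11885.

\bibitem{Fr25} F.~Frommer, The Kirkwood closure point process: a solution of the Kirkwood--Salsburg equations for negative activities, arXiv:2506.08242.

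\bibitem{GRV10} C.~Giardin\`a, F.~Redig and K.~Vafayi, Correlation inequalities for interacting particle systems with duality, \emph{J. Stat. Phys.} 141 (2010), 242--263.

\bibitem{GRV13} S.~Grosskinsky, F.~Redig and K.~Vafayi, Dynamics of condensation in the symmetric inclusion process, \emph{Electron. J. Probab.} 18 (2013); arXiv:1210.3827.

\bibitem{Ha53} F.~Harary, On the notion of balance of a signed graph, \emph{Michigan Math. J.} 2 (1953), 143--146.

\bibitem{IK20} M.~Infusino and T.~Kuna, The full moment problem on subsets of probabilities and point configurations, \emph{J. Math. Anal. Appl.} 483 (2020), 123551.

\bibitem{IKR14} M.~Infusino, T.~Kuna and A.~Rota, The full infinite dimensional moment problem on semi-algebraic sets of generalized functions, \emph{J. Funct. Anal.} 267 (2014), 1382--1418.

\bibitem{KB93} N.~Kogan and A.~Berman, Characterization of completely positive graphs, \emph{Discrete Math.} 114 (1993), 297--304.

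\bibitem{KLS07} T.~Kuna, J.~L. Lebowitz and E.~R. Speer, Realizability of point processes, \emph{J. Stat. Phys.} 129 (2007), 417--439; arXiv:math-ph/0612075.

\bibitem{KLS11} T.~Kuna, J.~L. Lebowitz and E.~R. Speer, Necessary and sufficient conditions for realizability of point processes, \emph{Ann. Appl. Probab.} 21 (2011), 1253--1281.

\bibitem{LM15} R.~Lachi\`eze-Rey and I.~Molchanov, Regularity conditions in the realisability problem with applications to point processes and random closed sets, \emph{Ann. Appl. Probab.} 25 (2015), 116--149.

\bibitem{LS26} J.~Lee and J.~Seo, Lower bounds for multivariate independence polynomials and their generalisations, arXiv:2602.02450.

\bibitem{Le73} A.~Lenard, Correlation functions and the uniqueness of the state in classical statistical mechanics, \emph{Comm. Math. Phys.} 30 (1973), 35--44.

\bibitem{MS65} T.~S. Motzkin and E.~G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

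\bibitem{Nu84} E.~Nummelin, \emph{General irreducible Markov chains and non-negative operators}, Cambridge University Press, 1984.

\bibitem{SSSZ19} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao, The number of independent sets in an irregular graph, \emph{J. Combin. Theory Ser. B} 138 (2019), 172--195.

\bibitem{TS06} S.~Torquato and F.~H. Stillinger, New conjectural lower bounds on the optimal density of sphere packings, \emph{Experiment. Math.} 15 (2006), 307--331.

\end{thebibliography}

\end{document}
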